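\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\infl}{inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbU}{\mathbb{U}}
\newcommand{\calG}{\mathcal{G}}

\begin{document}

\title[Lifting laws of absolute Galois groups]{Lifting laws of absolute Galois groups,\\ 1-smoothness, and the Bloch--Kato property}
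\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$, and call an epimorphism of finite $p$-groups a lifting law if homomorphisms from pro-$p$ absolute Galois groups always lift along it, subject to a congruence on the cyclotomic character.
We sort these laws by the nilpotency class of the kernel.
We prove that a pro-$p$ group with a torsion-free orientation satisfies all laws with abelian kernel if and only if it is 1-smooth.
Moreover, if it satisfies the laws whose kernel has class at most two, then the $\F_p$-cohomology algebra of every closed subgroup is quadratic.
Thus the conclusion of the Smoothness Conjecture of De Clercq and Florence holds, in all degrees, once its hypothesis is raised from class one to class two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We fix a prime $p$.
The absolute Galois group of a field $K$ is denoted by $G_K$, and $K$ is called {\sl $p$-special} if $G_K$ is a pro-$p$ group.
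All fields in this paper have characteristic $0$.

Two general tools are used to show that a pro-$p$ group is not an absolute Galois group.
The first is {\sl 1-smoothness}, the group-theoretic form of Kummer theory (cf.\ \cite{dcf,eq}).
It is the tool with which Quadrelli rules out his two families in \cite{cq}.
The second is the {\sl Bloch--Kato property}: by the Rost--Voevodsky Theorem, all closed subgroups of a pro-$p$ absolute Galois group have quadratic $\F_p$-cohomology.
The {\sl Smoothness Conjecture} of De Clercq and Florence \cite[\S~14]{dcf} asks for a formal link between the two: the cohomology of a 1-smooth group should be generated by classes of degree one.

Pstr\k{a}gowski's proof of the Elementary Type Conjecture \cite{pst} shows that some 1-smooth groups are not absolute Galois groups.
This raises two questions.
Which part of the property of being an absolute Galois group does 1-smoothness capture?
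And how much more is enough to obtain the Bloch--Kato property?
We address both by means of the following notion.
A {\sl pro-$p$ pair} $(G,\theta)$ is a pro-$p$ group with a continuous homomorphism $\theta\colon G\to1+p\Z_p$, and $\theta_K$ denotes the cyclotomic character of $K$.

\begin{defin}\label{def:law}
Consider an epimorphism $f\colon B\to A$ of finite $p$-groups together with a homomorphism $\theta_A\colon A\to(\Z/p^m)^\times$, $m\geq1$.
A pro-$p$ pair $(G,\theta)$ {\sl satisfies} $(f,\theta_A)$ if every continuous homomorphism $\varphi\colon G\to A$ with $\theta_A\circ\varphi\equiv\theta\bmod p^m$ lifts to a continuous homomorphism $G\to B$.

We call $(f,\theta_A)$ a {\sl lifting law} if it is satisfied by $(G_K,\theta_K)$ for every $p$-special field $K$.
The {\sl class} of a law is the nilpotency class of $\Ker(f)$, and laws of class at most one are called {\sl abelian}.
\end{defin}

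No restriction is placed on the nilpotency class of $A$.
Kummer theory and the vanishing of triple Massey products give examples of abelian laws (see \S~\ref{ssec:examples}).
Taken together, the lifting laws characterize absolute Galois groups among finitely generated torsion-free pairs (Corollary~\ref{cor:fg}).
Here, as in \cite{cq}, a pair is {\sl torsion-free} if $p$ is odd or $\Img(\theta)\subseteq1+4\Z_2$.

Our first result identifies the first level of this hierarchy.

\begin{thm}\label{thm:one}
A torsion-free pro-$p$ pair is 1-smooth if, and only if, it satisfies every abelian lifting law.
\end{thm}

Hence no abelian law, known or still to be found, can rule out a torsion-free pair which passes the 1-smoothness test.
To prove Theorem~\ref{thm:one} we realize $G$ as the Galois group of a generic extension $E/F$.
We then use 1-smoothness to split the Galois group over $F$ of the maximal abelian pro-$p$ extension of $E$.

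Our second result says that the next level already forces the Bloch--Kato property.

\begin{thm}\label{thm:two}
Let $(G,\theta)$ be a torsion-free pro-$p$ pair which satisfies every lifting law of class at most two.
Then $G$ is a Bloch--Kato pro-$p$ group: for every closed subgroup $H\subseteq G$, the algebra $H^\bullet(H,\F_p)$ is generated in degree one, with relations in degree two.
\end{thm}

In neither theorem is $G$ assumed to be finitely generated.
The point of Theorem~\ref{thm:two} is that class two suffices for all cohomological degrees at once.

The closest earlier work is the following.
Gherman--Merkurjev \cite{gm} and Merkurjev--Scavia \cite{ms:lift} computed the negligible classes of degree two of a finite group over fields with enough roots of unity.
For trivial $\theta$, Theorem~\ref{thm:one} can also be extracted from their description.
The Hilbert 90 modules that we use were introduced by Merkurjev--Scavia \cite{ms:h90}, who also deduced triple Massey vanishing from 1-smoothness.
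The proof of Theorem~\ref{thm:two} combines two known ideas.
One is that Galois cohomology is governed by a quotient of class two (Chebolu--Efrat--Min\'a\v{c} \cite{cem}), which we use relative to a normal subgroup.
The other is the induction along extensions of degree $p$ by which Merkurjev--Suslin \cite{mesu} pass from Hilbert 90 to surjectivity of the norm residue map.

These results do not decide the Smoothness Conjecture itself.
By Theorem~\ref{thm:one}, that would require working with class one in place of class two.
Also, the proof of Theorem~\ref{thm:two} uses the Rost--Voevodsky Theorem for fields, so it is not a new proof of that theorem.

\bigskip

{\small
Section~\ref{sec:prelim} collects the facts on pro-$p$ pairs and Galois cohomology that we need.
In Section~\ref{sec:laws} we give examples of lifting laws and show that all laws can be tested on a single field extension (Proposition~\ref{prop:generic}).
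Theorem~\ref{thm:one} is proved in Section~\ref{sec:abelian}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}.}


\section{Pro-$p$ pairs and Galois cohomology}\label{sec:prelim}

Subgroups of profinite groups are closed, homomorphisms are continuous, and modules are discrete.
For a profinite group $\Gamma$ we write $H^n(\Gamma)=H^n(\Gamma,\F_p)$, $\Gamma'=[\Gamma,\Gamma]$ and $\gamma_3(\Gamma)=[\Gamma',\Gamma]$.
Our reference for cohomology of profinite groups is \cite{nsw}.

An {\sl embedding problem} for $\Gamma$ consists of a homomorphism $\varphi\colon\Gamma\to A$ and an epimorphism $f\colon B\to A$ of finite $p$-groups.
Its {\sl kernel} is $\Ker(f)$, and a {\sl solution} is a homomorphism $\psi\colon\Gamma\to B$ with $f\circ\psi=\varphi$.
Neither $\varphi$ nor $\psi$ is required to be surjective.

\subsection{1-smooth pairs}\label{ssec:smooth}

Let $\calG=(G,\theta)$ be a pro-$p$ pair.
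Let $\mu$ be the group of roots of unity of $p$-power order in $\bar\Q$, with $g\in G$ acting by $\zeta\mapsto\zeta^{\theta(g)}$.
Thus $\mu_{p^n}\simeq\Z/p^n(\theta)$ and $\mu_p\simeq\F_p$.

\begin{defin}
The pair $\calG$ is {\sl 1-smooth} if the map
\[
H^1(U,\Z/p^n(\theta))\longrightarrow H^1(U,\F_p)
\]
is surjective for every open subgroup $U\subseteq G$ and every $n\geq1$.
\end{defin}

By Kummer theory, $(G_K,\theta_K)$ is 1-smooth for every $p$-special field $K$.
The following two consequences of 1-smoothness are standard.

\begin{lem}\label{lem:smooth}
Let $\calG$ be 1-smooth and let $U\subseteq G$ be open.
\begin{itemize}
\item[(i)] The group $H^1(U,\mu)$ is $p$-divisible.
\item[(ii)] If $V\subseteq U$ has index $p$, then every class in $H^2(U)$ inflated from $U/V$ is a cup-product of two classes of degree one.
\end{itemize}
\end{lem}

\begin{proof}
For (i) it is enough to show that the $p$-th power map induces a surjection $H^1(U,\mu_{p^{n+1}})\to H^1(U,\mu_{p^n})$ for every $n\geq0$.
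We use induction on $n$, the case $n=0$ being trivial.
Let $x\in H^1(U,\mu_{p^n})$.
Its image in $H^1(U,\mu_p)$ lifts to $H^1(U,\mu_{p^{n+1}})$, so we may assume that this image is zero.
Then $x$ comes from a class in $H^1(U,\mu_{p^{n-1}})$.
By induction that class lifts to $H^1(U,\mu_{p^n})$, and the inclusion $\mu_{p^n}\subseteq\mu_{p^{n+1}}$ gives a lift of $x$.

For (ii), recall that $H^2(U/V)$ is spanned by the Bockstein $\beta(\chi)$ of a character $\chi$ with kernel $V$.
Write $\theta\equiv1+p\lambda\bmod p^2$ with $\lambda\in H^1(U)$, and lift $\chi$ to a 1-cocycle $\tilde\chi\colon U\to\Z/p^2(\theta)$.
Then
\[
\tilde\chi(gh)=\tilde\chi(g)+\tilde\chi(h)+p\lambda(g)\chi(h),
\]
so $\beta(\chi)=-\lambda\cup\chi$ in $H^2(U)$.
\end{proof}

\subsection{Quadratic algebras}

For a pro-$p$ group $U$, let $D^\bullet(U)$ be the subalgebra of $H^\bullet(U)$ generated by $H^1(U)$.
Let $Q^\bullet(U)$ be the quotient of the tensor algebra of $H^1(U)$ by the ideal generated by the kernel of the cup-product $H^1(U)^{\otimes2}\to H^2(U)$.
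There are natural maps
\[
Q^\bullet(U)\twoheadrightarrow D^\bullet(U)\hookrightarrow H^\bullet(U),
\]
and $H^\bullet(U)$ is {\sl quadratic} if both are isomorphisms.
A filtered direct limit of quadratic algebras is quadratic.
Therefore a pro-$p$ group is Bloch--Kato as soon as all its {\sl open} subgroups have quadratic cohomology.

\subsection{Cohomology of $p$-special fields}

A $p$-special field $K$ contains a primitive $p$-th root of unity.
After choosing one, the Rost--Voevodsky Theorem \cite{voev2,voev,hw} identifies $H^\bullet(G_K)$ with the Milnor ring $K^M_\bullet(K)/p$.
Under this identification corestriction corresponds to the norm.
We need the following facts.

\begin{thm}\label{thm:fields}
Let $K$ be $p$-special, let $L/K$ be an extension of degree $p$, let $\sigma$ generate $\Gal(L/K)$, and let $n\geq1$.
\begin{itemize}
\item[(i)] The algebra $H^\bullet(G_K)$ is quadratic.
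\item[(ii)] The group $H^n(G_L)$ is spanned by the classes $\res(x)\cup y$, with $x\in H^{n-1}(G_K)$ and $y\in H^1(G_L)$.
\item[(iii)] The kernel of $\cores\colon H^n(G_L)\to H^n(G_K)$ equals
\[
(\sigma-1)H^n(G_L)+\res H^n(G_K).
\]
\end{itemize}
\end{thm}

\begin{proof}
Item (i), which holds for every $p$-special field, follows from the definition of the Milnor ring.
Item (ii) is the Bass--Tate lemma (cf.\ \cite{bt} and \cite[\S~7.2]{gs}).

Item (iii) follows from Hilbert's Theorem 90 for Milnor $K$-theory, proved along with the Rost--Voevodsky Theorem (cf.\ \cite{voev2,voev,hw}).
It states that
\[
K^M_n(L)\xrightarrow{\ \sigma-1\ }K^M_n(L)\xrightarrow{\ N_{L/K}\ }K^M_n(K)
\]
is exact.
Indeed, if $N_{L/K}(y)=pw$, then $y-\res(w)$ has norm zero.
The opposite inclusion is clear.
\end{proof}


\section{Lifting laws and the generic extension}\label{sec:laws}

\subsection{Examples of lifting laws}\label{ssec:examples}

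\begin{exam}[Kummer laws]\label{ex:kummer}
Let $A$ be a finite $p$-group with a homomorphism $\theta_A\colon A\to(\Z/p^n)^\times$, and let $S$ be a finite $A$-set.
Put $J=\F_p[S]$ and $\tilde J=\Z/p^n(\theta_A)[S]$.
Given a 1-cocycle $c\colon A\to J$, set
\[
B=\{\,(v,a)\in\tilde J\rtimes A\ \mid\ v\equiv c(a)\bmod p\,\}.
\]
The projection $f\colon B\to A$ is surjective, with abelian kernel $p\tilde J$.

A homomorphism $\varphi\colon\Gamma\to A$ lifts to $B$ exactly when the cocycle $c\circ\varphi$ lifts to a cocycle with values in $\tilde J$.
Since coboundaries always lift, this means that the class of $c\circ\varphi$ lifts to $H^1(\Gamma,\tilde J)$.
Shapiro's lemma, applied to the $\Gamma$-orbits of $S$, shows that every 1-smooth pair satisfies $(f,\theta_A)$.
In particular, $(f,\theta_A)$ is an abelian lifting law.

Conversely, {\sl a pair $(G,\theta)$ which satisfies all these laws is 1-smooth}.
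Indeed, given an open subgroup $U$, an integer $n$, and a class in $H^1(U)=H^1(G,\F_p[G/U])$, take $S=G/U$ and take for $A$ a sufficiently large finite quotient of $G$.
\end{exam}

\begin{exam}[Triple Massey products]
Let $\dbU_4$ be the group of unipotent upper-triangular $4\times4$ matrices over $\F_p$, and let $A$ be its quotient by the center.
Both groups map onto $\F_p^3$ through the superdiagonal.
The vanishing of triple Massey products in Galois cohomology (cf.\ \cite{em,mt}) says that the projection $A\times_{\F_p^3}\dbU_4\to A$, with $m=1$, is a lifting law.
Its kernel $\dbU_4'$ is abelian.
\end{exam}

\subsection{The generic extension}\label{ssec:generic}

Let $\calG=(G,\theta)$ be a torsion-free pro-$p$ pair.
We use the classical realization of a profinite group as a Galois group (cf.\ \cite{wat}), twisted by $\theta$.
Let $k=\Q(\mu)$, with $G$ acting through $\theta\colon G\to\Z_p^\times=\Gal(k/\Q)$.
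Let $X$ be the disjoint union of the sets $G/U$, for $U$ open in $G$, and put
\[
E=k(t_x\mid x\in X),\qquad F=E^G,
\]
where the $t_x$ are indeterminates and $g(t_x)=t_{gx}$.
The action of $G$ on $E$ is faithful and has open stabilizers.
Hence $E/F$ is a Galois extension with group $G$.

Fix a Sylow pro-$p$ subgroup $P$ of $G_F$.
It is the absolute Galois group of a $p$-special field, and it fits in an exact sequence
\begin{equation}\label{eq:generic}
\{1\}\longrightarrow N\longrightarrow P\overset{\pi}{\longrightarrow}G\longrightarrow\{1\}.
\end{equation}
Since $k\subseteq E$, the cyclotomic character of $P$ is $\theta\circ\pi$.
We say that an embedding problem $(\varphi,f)$ for $G$ is {\sl generically solvable} if the embedding problem $(\varphi\circ\pi,f)$ for $P$ has a solution.

\begin{prop}\label{prop:generic}
For every $c\geq1$ the following are equivalent.
\begin{itemize}
\item[(i)] The pair $\calG$ satisfies every lifting law of class at most $c$.
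\item[(ii)] Every generically solvable embedding problem for $G$ whose kernel has class at most $c$ is solvable.
\end{itemize}
\end{prop}

\begin{proof}
The pair $(P,\theta\circ\pi)$ satisfies every lifting law, so (ii) implies (i).

Assume (i), and let $(\varphi\colon G\to A,\ f\colon B\to A)$ be as in (ii).
For $m\geq1$ and for an open normal subgroup $W\subseteq\Ker(\varphi)$ on which $\theta\equiv1\bmod p^m$, put
\[
E_{W,m}=\Q(\mu_{p^m})(t_x\mid x\in G/U,\ U\supseteq W),\qquad F_{W,m}=(E_{W,m})^G.
\]
Then $E_{W,m}/F_{W,m}$ is Galois with group $G/W$, and $F$ is the directed union of the fields $F_{W,m}$.

A solution on $P$ extends to a solution on some open subgroup of $G_F$ containing $P$.
So the problem is solvable over a finite extension of $F$ of degree prime to $p$.
This extension, the $B$-Galois algebra giving the solution, and the identification of its $A$-quotient are all defined over some $F_0=F_{W,m}$.
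Put $E_0=E_{W,m}$, $A_0=G/W$ and $B_0=A_0\times_AB$.
Let $f_0\colon B_0\to A_0$ be the projection, and let $\theta_0\colon A_0\to(\Z/p^m)^\times$ be induced by $\theta$.

By construction, the map $G_{F_0}\to A_0$ lifts to $B_0$ on an open subgroup of index prime to $p$, hence on a Sylow pro-$p$ subgroup.
Since $f_0$ is surjective, a lift on one subgroup yields a lift on each of its conjugates.
Therefore
\begin{equation}\label{eq:versal}
G_{F_0}\to A_0\ \text{ lifts to $B_0$ on every pro-$p$ subgroup of }G_{F_0}.
\end{equation}

We claim that $(f_0,\theta_0)$ is a lifting law.
Let $K$ be $p$-special, and let $\varphi_0\colon G_K\to A_0$ satisfy $\theta_0\circ\varphi_0\equiv\theta_K\bmod p^m$.
Adjoin to $\bar K$ the finitely many variables $t_x$ which occur in $E_0$.
Let $G_K$ act on the resulting field $\bar K(t_x)$, naturally on $\bar K$ and through $\varphi_0$ on the variables.
The inclusion $E_0\subseteq\bar K(t_x)$ is equivariant, so the fixed field $K_1$ of $G_K$ contains $F_0$.

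By Galois descent, the $\bar K$-span of the $t_x$ has a $G_K$-invariant basis $y_1,\ldots,y_r$.
Thus $K_1=K(y_1,\ldots,y_r)$ is purely transcendental over $K$.
It embeds in the field of iterated Puiseux series over $K$, whose absolute Galois group is $G_K$.
Hence $G_{K_1}\to G_K$ has a section.
Composing this section with $G_{K_1}\to G_{F_0}$ gives a homomorphism $G_K\to G_{F_0}$ whose composite with $G_{F_0}\to A_0$ is $\varphi_0$.
Its image is a pro-$p$ group, so $\varphi_0$ lifts to $B_0$ by \eqref{eq:versal}.
This proves the claim.

The law $(f_0,\theta_0)$ has the same kernel as $f$.
By (i), the projection $G\to A_0$ lifts to $B_0$, and therefore $\varphi$ lifts to $B$.
\end{proof}

\begin{cor}\label{cor:fg}
A torsion-free pair $(G,\theta)$, with $G$ finitely generated, satisfies every lifting law if, and only if, it is isomorphic to $(G_K,\theta_K)$ for some $p$-special field $K$.
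\end{cor}

\begin{proof}
One implication holds by definition.
Suppose that $(G,\theta)$ satisfies every law.
For an open normal subgroup $Z$ of $P$, consider the set of homomorphisms $G\to P/Z$ which lift the projection $G\to G/\pi(Z)$.
It is non-empty by Proposition~\ref{prop:generic}, and finite because $G$ is finitely generated.
An element of the inverse limit of these sets is a section of $\pi$.
Take for $K$ the fixed field of its image.
\end{proof}


\section{Abelian laws}\label{sec:abelian}

In this section $\calG=(G,\theta)$ is a torsion-free 1-smooth pair, and $k$, $E$, $F$ are as in \S~\ref{ssec:generic}.

\subsection{Hilbert 90 modules}

We call a $G$-module $M$ {\sl admissible} if it is $p$-divisible and its $p$-primary torsion submodule is $\mu$.
The next lemma is a relative form of the existence of Hilbert 90 modules in the sense of \cite[\S~2]{ms:h90}.

\begin{lem}\label{lem:hull}
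Every admissible $G$-module $M_0$ is contained in an admissible $G$-module $M$ such that $H^1(U,M)=0$ for every open subgroup $U\subseteq G$.
\end{lem}

\begin{proof}
The quotient $M_0/\mu$ is uniquely $p$-divisible, so $H^1(U,M_0)$ is a quotient of $H^1(U,\mu)$.
It is therefore $p$-divisible by Lemma~\ref{lem:smooth}--(i).
Given $c\in H^1(U,M_0)$, choose classes $c_0=c,c_1,c_2,\ldots$ with $pc_{n+1}=c_n$.
Under the isomorphism $H^1(U,M_0)\simeq\Ext^1_G(\Z[G/U],M_0)$, the class $c_n$ defines an extension
\[
0\longrightarrow M_0\longrightarrow Y_n\longrightarrow\Z[G/U]\longrightarrow0.
\]
The relation $pc_{n+1}=c_n$ gives a map $Y_n\to Y_{n+1}$ which is the identity on $M_0$ and multiplication by $p$ on $\Z[G/U]$.
The direct limit $Y_{U,c}$ is an extension of $\Z[1/p][G/U]$ by $M_0$.
The class $c$ is the image of the $U$-invariant element $U\in\Z[G/U]$ under the connecting map of $Y_0$.
Hence $c$ vanishes in $H^1(U,Y_{U,c})$.

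Let $M_1$ be the sum of the modules $Y_{U,c}$, for all $U$ and $c$, amalgamated along $M_0$.
Then $M_1/M_0$ is uniquely $p$-divisible, so $M_1$ is admissible.
Moreover, all the maps $H^1(U,M_0)\to H^1(U,M_1)$ are zero.
Repeating the construction gives a chain $M_0\subseteq M_1\subseteq M_2\subseteq\cdots$, and its union has the required properties.
\end{proof}

From now on we write admissible modules multiplicatively.

\begin{lem}\label{lem:rho}
There are an admissible $G$-module $M$ and a $G$-equivariant homomorphism $\rho\colon E^\times\to M$ which is the identity on $\mu$.
\end{lem}

\begin{proof}
Since $\calG$ is torsion-free, $\Img(\theta)$ is trivial or isomorphic to $\Z_p$, so it is a projective profinite group.
Hence $\theta$ lifts to a homomorphism $G\to G_\Q$.
This makes $\bar\Q^\times$ an admissible $G$-module which contains $k^\times$ as a submodule.
Let $M\supseteq\bar\Q^\times$ be as in Lemma~\ref{lem:hull}.

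The ring $k[t_x\mid x\in X]$ is factorial, with group of units $k^\times$.
Thus $E^\times/k^\times$ is the free abelian group on the non-zero principal prime ideals of this ring.
The group $G$ permutes these ideals with open stabilizers, so $E^\times/k^\times\simeq\bigoplus_i\Z[G/U_i]$ for suitable open subgroups $U_i$.
Consequently
\[
\Ext^1_G(E^\times/k^\times,M)\simeq\prod_iH^1(U_i,M)=0,
\]
and the inclusion $k^\times\subseteq M$ extends to an equivariant homomorphism on $E^\times$.
\end{proof}

\subsection{Splitting the abelianized extension}

Let $\tilde E\subseteq\bar F$ be the maximal abelian pro-$p$ extension of $E$.
It is Galois over $F$.

\begin{prop}\label{prop:section}
The epimorphism $\Gal(\tilde E/F)\to G$ has a section.
\end{prop}

\begin{proof}
Put $R=\{z\in\bar F^\times\mid z^{p^n}\in E^\times\text{ for some }n\}$.
Since $\mu\subseteq E$, Kummer theory gives $\tilde E=E(R)$ and an isomorphism
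\begin{equation}\label{eq:kummer}
\Gal(\tilde E/E)\overset{\sim}{\longrightarrow}\Hom(R/E^\times,\mu),\qquad\tau\longmapsto\left(z\mapsto\tau(z)/z\right).
\end{equation}

Let $\rho\colon E^\times\to M$ be as in Lemma~\ref{lem:rho}.
The group $M$ is $p$-divisible and $R/E^\times$ is a $p$-primary torsion group.
Hence $\rho$ extends to a homomorphism of abelian groups $\tilde\rho\colon R\to M$.
Any two extensions differ by an element of $\Hom(R/E^\times,\mu)$.
For $\tau\in\Gal(\tilde E/E)$ we have
\[
\tilde\rho(\tau z)=\tilde\rho(z)\cdot\tau(z)/z,
\]
because $\rho$ is the identity on $\mu$.
By \eqref{eq:kummer}, every extension of $\rho$ to $R$ is therefore equal to $\tilde\rho\circ\tau$ for a unique $\tau\in\Gal(\tilde E/E)$.

Write $\bar\gamma$ for the image in $G$ of $\gamma\in\Gal(\tilde E/F)$, and set
\[
\Sigma=\{\,\gamma\in\Gal(\tilde E/F)\ \mid\ \tilde\rho(\gamma z)=\bar\gamma\,\tilde\rho(z)\text{ for all }z\in R\,\}.
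\]
This is a subgroup, and it is closed because $R$ and $M$ are discrete modules.
For every $\gamma\in\Gal(\tilde E/F)$, the map $\bar\gamma\circ\tilde\rho\circ\gamma^{-1}$ extends $\rho$.
So it equals $\tilde\rho\circ\tau$ for a unique $\tau\in\Gal(\tilde E/E)$; that is, there is a unique such $\tau$ with $\tau\gamma\in\Sigma$.
Hence $\Sigma\to G$ is bijective, and its inverse is the required section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
A pair which satisfies all abelian laws is 1-smooth by Example~\ref{ex:kummer}.

Conversely, let $\calG$ be torsion-free and 1-smooth.
By Proposition~\ref{prop:generic}, it suffices to solve a generically solvable embedding problem $(\varphi,f\colon B\to A)$ with abelian kernel $C$.
The obstruction to solving it over $G_F$ lies in $H^2(G_F,C)$, and it vanishes on the Sylow subgroup $P$.
Since $C$ is a $p$-group, the obstruction is zero, so there is a solution $\psi\colon G_F\to B$.
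Now $\psi$ maps $G_E$ into $C$, so it factors through $\Gal(\tilde E/F)$.
Composing with the section of Proposition~\ref{prop:section} gives a solution over $G$.
\end{proof}

\begin{rem}\label{rem:surface}
Let $G$ be the pro-$p$ completion of the fundamental group of a closed orientable surface of genus at least two, with the trivial orientation.
This pair is 1-smooth, since all open subgroups of $G$ have torsion-free abelianization.
On the other hand, \cite[Thm.~1.4]{pst} shows that if $G_K$ is a finitely generated Demushkin pro-$p$ group of rank at least three, then $\Img(\theta_K)$ is open in $1+p\Z_p$.
So the pair does not come from a field.

By Theorem~\ref{thm:one} and Corollary~\ref{cor:fg}, it satisfies every abelian law and violates some other law.
Thus the abelian laws do not imply all lifting laws.
\end{rem}


\section{Laws of class two}\label{sec:two}

In this section $\calG=(G,\theta)$ is a torsion-free pair which satisfies every lifting law of class at most two.
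In particular, $\calG$ is 1-smooth by Example~\ref{ex:kummer}.

With the notation of \eqref{eq:generic}, set $\Pi=P/\gamma_3(N)$.
For an open subgroup $U\subseteq G$, let $P_U\subseteq P$ and $\Pi_U\subseteq\Pi$ be its preimages.
Theorem~\ref{thm:fields} applies to the groups $P_U$.
The inflation maps
\[
\infl\colon H^\bullet(U)\longrightarrow H^\bullet(P_U)
\]
commute with cup-products, restriction, corestriction and conjugation.
We first construct maps in the opposite direction, and then use them in an induction on the degree.

\subsection{Approximate sections}

Let $Z$ be an open normal subgroup of $\Pi$, with image $\bar Z$ in $G$.
The epimorphism $\Pi/Z\to G/\bar Z$ and the projection $G\to G/\bar Z$ form a generically solvable embedding problem.
Its kernel is a quotient of $N/\gamma_3(N)$, so it has class at most two.
By Proposition~\ref{prop:generic} we may choose a solution
\[
s_Z\colon G\longrightarrow\Pi/Z.
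\]

The maps $s_Z$ need not be compatible with each other, so we work with germs of families.
For a vector space $Y$, let $Y_\infty$ be the space of families $(y_Z)$ of elements of $Y$, indexed by all sufficiently small $Z$.
Two families are identified if they agree for all sufficiently small $Z$.
We regard $Y$ as the subspace of constant families, and we apply the construction to graded algebras degree by degree.

Let $U\subseteq G$ be open.
If $\bar Z\subseteq U$, then $s_Z$ maps $U$ into $\Pi_U/Z$.
Since $H^\bullet(\Pi_U)=\varinjlim_ZH^\bullet(\Pi_U/Z)$, pulling back along the maps $s_Z$ defines an algebra homomorphism
\[
s_U^\ast\colon H^\bullet(\Pi_U)\longrightarrow H^\bullet(U)_\infty.
\]
It sends the inflation of a class $x\in H^\bullet(U)$ to $x$.

Let $V\subseteq U$ be an open subgroup which is normal in $U$.
If $\bar Z\subseteq V$, then $s_Z$ induces the canonical isomorphism $U/V\simeq\Pi_U/\Pi_V$.
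Hence $s_U^\ast$ and $s_V^\ast$ commute with restriction, with corestriction, and with the action of $U/V$.

\subsection{Pulling back Galois cohomology}

Every homomorphism $P_U\to\F_p$ is trivial on $N'$, so
\[
H^1(P_U/N')=H^1(\Pi_U)=H^1(P_U).
\]
The next lemma is the place where class two enters.

\begin{lem}\label{lem:relations}
Let $x_i,y_i\in H^1(P_U)$ be finitely many classes such that $\sum_ix_i\cup y_i=0$ in $H^2(P_U)$.
Then the same relation holds in $H^2(\Pi_U)$.
\end{lem}

\begin{proof}
The class $\sum_ix_i\cup y_i\in H^2(P_U/N')$ defines a central extension $T$ of $P_U/N'$ by $\F_p$.
By hypothesis, the projection $P_U\to P_U/N'$ lifts to $T$.
The lift maps $N$ into the preimage of $N/N'$, which has class at most two.
So it is trivial on $\gamma_3(N)$ and factors through $\Pi_U$.
\end{proof}

\begin{prop}\label{prop:r}
For every open subgroup $U\subseteq G$, the natural map $Q^\bullet(U)\to H^\bullet(U)$ is injective.
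Moreover, there are algebra homomorphisms
\[
r_U\colon H^\bullet(P_U)\longrightarrow D^\bullet(U)_\infty\subseteq H^\bullet(U)_\infty
\]
with the following properties.
\begin{itemize}
\item[(i)] One has $r_U(\infl x)=x$ for every $x\in D^\bullet(U)$.
\item[(ii)] If $V\subseteq U$ has index $p$, then $r_U$ and $r_V$ commute with restriction, with corestriction, and with the action of $U/V$.
\end{itemize}
\end{prop}

\begin{proof}
In degree one we have the map $s_U^\ast\colon H^1(P_U)\to H^1(U)_\infty$.
If $\sum_ix_i\cup y_i=0$ in $H^2(P_U)$, then Lemma~\ref{lem:relations} gives $\sum_is_U^\ast(x_i)\cup s_U^\ast(y_i)=0$ in $H^2(U)_\infty$.
Since $Q^2(U)$ embeds in $H^2(U)$, this relation holds in $Q^2(U)_\infty$ as well.
The algebra $H^\bullet(P_U)$ is quadratic by Theorem~\ref{thm:fields}--(i).
So the map in degree one extends uniquely to an algebra homomorphism
\[
\tilde r_U\colon H^\bullet(P_U)\longrightarrow Q^\bullet(U)_\infty.
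\]
The composite
\[
Q^\bullet(U)\longrightarrow H^\bullet(U)\overset{\infl}{\longrightarrow}H^\bullet(P_U)\overset{\tilde r_U}{\longrightarrow}Q^\bullet(U)_\infty
\]
is the inclusion of constant families in degree one, hence in every degree.
This proves that $Q^\bullet(U)\to H^\bullet(U)$ is injective.
Let $r_U$ be the composite of $\tilde r_U$ with $Q^\bullet(U)_\infty\to D^\bullet(U)_\infty$.
Then (i) holds.

The compatibilities in (ii) hold in degree one, because they hold for $s_U^\ast$ and $s_V^\ast$.
Restriction and conjugation are algebra homomorphisms, and $H^\bullet(P_U)$ and $H^\bullet(P_V)$ are generated in degree one.
So these two compatibilities hold in all degrees.

By Theorem~\ref{thm:fields}--(ii), compatibility with corestriction may be checked on the classes $\res(x)\cup y$, with $x\in H^{n-1}(P_U)$ and $y\in H^1(P_V)$.
The projection formula gives
\[
\begin{split}
r_U\bigl(\cores(\res(x)\cup y)\bigr)&=r_U(x)\cup r_U(\cores y)=r_U(x)\cup\cores r_V(y)\\
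&=\cores\bigl(\res r_U(x)\cup r_V(y)\bigr)=\cores r_V\bigl(\res(x)\cup y\bigr).\qedhere
\end{split}
\]
\end{proof}

\subsection{The induction on the degree}

\begin{prop}\label{prop:kernel}
Let $n\geq2$, and suppose that $H^j(W)=D^j(W)$ for every $j<n$ and every open subgroup $W\subseteq G$.
Let $V\subseteq U$ be open subgroups of $G$ with $(U:V)=p$.
Then the kernel of $\res\colon H^n(U)\to H^n(V)$ is contained in $D^n(U)$.
\end{prop}

\begin{proof}
Let $\sigma$ generate $U/V$.
We first show that
\begin{equation}\label{eq:h90}
\Ker\bigl(\cores\colon H^{n-1}(V)\to H^{n-1}(U)\bigr)\subseteq(\sigma-1)H^{n-1}(V)+\res H^{n-1}(U).
\end{equation}
Let $y$ belong to the left-hand side.
By Theorem~\ref{thm:fields}--(iii) we may write $\infl y=(\sigma-1)z+\res w$, with $z\in H^{n-1}(P_V)$ and $w\in H^{n-1}(P_U)$.
By hypothesis $y\in D^{n-1}(V)$, so Proposition~\ref{prop:r} yields
\[
y=r_V(\infl y)=(\sigma-1)r_V(z)+\res r_U(w)\qquad\text{in }H^{n-1}(V)_\infty.
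\]
Taking the component at a sufficiently small $Z$ proves \eqref{eq:h90}.

Now let $\Lambda=\F_p[U/V]$, with augmentation ideal $I$, and let $\nu\colon\F_p\to\Lambda$ send $1$ to $1+\sigma+\cdots+\sigma^{p-1}$.
Consider the exact sequences
\[
0\longrightarrow\F_p\overset{\nu}{\longrightarrow}\Lambda\overset{\kappa}{\longrightarrow}I\longrightarrow0,
\qquad
0\longrightarrow I\overset{\iota}{\longrightarrow}\Lambda\overset{\epsilon}{\longrightarrow}\F_p\longrightarrow0,
\]
where $\kappa$ is multiplication by $\sigma-1$ and $\epsilon$ is the augmentation.
Denote their connecting maps by $\delta$ and $\delta'$ respectively.
Since $\epsilon\circ\nu=0$, we have $\nu=\iota\circ\nu'$ for a map $\nu'\colon\F_p\to I$.

Under Shapiro's isomorphism $H^\bullet(U,\Lambda)\simeq H^\bullet(V)$, the maps $\nu_\ast$ and $\epsilon_\ast$ become restriction and corestriction, and the image of $\iota_\ast\kappa_\ast$ becomes $(\sigma-1)H^\bullet(V)$.
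In particular, every element of the kernel of $\res\colon H^n(U)\to H^n(V)$ has the form $\delta(u)$ with $u\in H^{n-1}(U,I)$.

The class $\iota_\ast(u)$ is killed by $\epsilon_\ast$.
By \eqref{eq:h90} there are $z\in H^{n-1}(U,\Lambda)$ and $w\in H^{n-1}(U)$ such that $\iota_\ast(u)=\iota_\ast(\kappa_\ast z+\nu'_\ast w)$.
Hence $u=\kappa_\ast z+\nu'_\ast w+\delta'v$ for some $v\in H^{n-2}(U)$.
Since $\delta\kappa_\ast=0$, we obtain
\[
\delta(u)=\delta\nu'_\ast(w)+\delta\delta'(v).
\]
The operators $\delta\nu'_\ast$ and $\delta\delta'$ are Yoneda products with classes in $\Ext^1_{\Lambda}(\F_p,\F_p)$ and $\Ext^2_{\Lambda}(\F_p,\F_p)$ respectively.
Therefore
\[
\delta(u)=\xi_1\cup w+\xi_2\cup v,
\]
where $\xi_i\in H^i(U)$ is inflated from $U/V$.
The classes $w$ and $v$ lie in $D^\bullet(U)$ by hypothesis, and so does $\xi_2$ by Lemma~\ref{lem:smooth}--(ii).
Thus $\delta(u)\in D^n(U)$.
\end{proof}

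\begin{proof}[Proof of Theorem~\ref{thm:two}]
It suffices to treat open subgroups.
By Proposition~\ref{prop:r}, it remains to show that $H^n(U)=D^n(U)$ for every $n$ and every open $U\subseteq G$.
We use induction on $n$, the cases $n\leq1$ being trivial.

Let $n\geq2$.
Every class $\alpha\in H^n(U)$ vanishes on some open subgroup $W\subseteq U$.
We argue by a second induction on the index $(U:W)$, for all $U$ and $\alpha$ at once.
If $W=U$, then $\alpha=0$.

Otherwise, choose a subgroup $V$ of index $p$ in $U$ which contains $W$.
By the second induction, $\res\alpha\in D^n(V)$.
Proposition~\ref{prop:r} then gives
\[
\res r_U(\infl\alpha)=r_V(\infl\res\alpha)=\res\alpha\qquad\text{in }H^n(V)_\infty.
\]
Let $\alpha'\in D^n(U)$ be the component of $r_U(\infl\alpha)$ at a sufficiently small $Z$.
Then $\res(\alpha-\alpha')=0$, so $\alpha-\alpha'\in D^n(U)$ by Proposition~\ref{prop:kernel}.
Hence $\alpha\in D^n(U)$.
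\end{proof}

\begin{cor}
Let $(G,\theta)$ be as in Theorem~\ref{thm:two}.
For every open subgroup $U\subseteq G$ and all $n,m\geq1$, the map
\[
H^n(U,\Z/p^m(\theta^n))\longrightarrow H^n(U,\F_p)
\]
is surjective.
Moreover, inflation embeds $H^\bullet(U)$ in the Galois cohomology algebra $H^\bullet(P_U)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:two}, $H^n(U)$ is spanned by products of $n$ classes of degree one.
Each factor lifts to $H^1(U,\Z/p^m(\theta))$ by 1-smoothness, which proves the first statement.
The second follows from Proposition~\ref{prop:r}--(i).
\end{proof}

By Remark~\ref{rem:surface}, the hierarchy of lifting laws does not stop at class one.
We do not know whether it stops at class two.

\begin{question}
Does a torsion-free pro-$p$ pair which satisfies every lifting law of class at most two satisfy all lifting laws?
\end{question}

\end{document}
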